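\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\YES}{\mathsf{yes}}
\newcommand{\reach}[1]{\overset{#1}{\leftrightsquigarrow}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{An exchange argument for\\ dominating set reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In {\sc dominating set reconfiguration}, one dominating set of a graph is to be turned into another by adding and deleting single vertices, so that the current set always dominates and never has more than $k$ vertices.
Haddadan et al.\ showed that the problem is solvable in linear time on cographs, trees, and interval graphs, with sequences of length $O(n)$ on $n$-vertex graphs.
Their proof constructs a canonical minimum dominating set for each class.
We give a shorter proof that constructs no such set: in these graphs, of any two distinct dominating sets, one can be moved closer to the other by a single exchange.
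It follows that two dominating sets with fewer than $k$ vertices are joined by a sequence whose length is exactly the size of their symmetric difference.
We also derive the accompanying PSPACE-completeness results from one projection argument.
\end{abstract}

\section{Introduction}

Suppose that monitors are installed at some nodes of a network, and that a monitor watches its own node and the neighboring ones.
The whole network is watched exactly when the active monitors form a \emph{dominating set}.
An operator who wants to pass to a different set of monitors may have to switch them one at a time, with a limit on how many can run at once, and without ever leaving a node unwatched.

\subsection{Our problem}

This task is formalized by {\sc dominating set reconfiguration (DSR)}.
The input consists of a graph, two of its dominating sets, and a threshold $k$.
The question is whether single additions and deletions lead from the first set to the second through dominating sets with at most $k$ vertices.

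\subsection{Known and related results}

DSR belongs to the reconfiguration framework of Ito et al.~\cite{IDHPSUU}.
Thresholds under which all dominating sets of a graph are mutually reachable were studied by Haas and Seyffarth~\cite{HS14} and by Suzuki et al.~\cite{SMN14}.

Haddadan et al.~\cite{HIMNOST} proved that DSR is PSPACE-complete on planar, bounded bandwidth, split, and bipartite graphs, and that it is solvable in linear time on cographs, trees, and interval graphs.
For the positive result, they route every transformation through a ``canonical'' minimum dominating set.
On trees, and again on interval graphs, this requires a labeling procedure, a partition of the vertices certifying that the set obtained is minimum, and a transformation that follows the partition.
Cographs are reduced to the connected case and treated by a case analysis.
Bonamy et al.~\cite{BDO21} studied the variant in which tokens slide along edges.
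They solved it on cographs and, again with a canonical set, on dually chordal graphs, which include trees and interval graphs.

The work closest to ours is that of K\v{r}i\v{s}\v{t}an and Svoboda~\cite{KS23}, who find shortest sliding sequences on trees and interval graphs.
They modify both given sets, working at an extreme vertex where the two differ, and we take this idea from them.
Moreover, their analysis of minimum-cost matchings on interval graphs contains, as an intermediate claim, a form of the exchange in our Lemma~\ref{lem:order}.
Optimal sequences between minimum dominating sets of a tree were found earlier by Lema\'nska and \.Zyli\'nski~\cite{LZ20}.
For independent sets of even-hole-free graphs, Kami\'nski et al.~\cite{KMM12} obtained shortest sequences by staying inside the symmetric difference.

\subsection{Our contribution}

We give a short proof of the main algorithmic theorem of~\cite{HIMNOST} (Theorem~\ref{the:main} below).
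It rests on one \emph{exchange property} of pairs of dominating sets, which has two sources.
First, the property is preserved by unions and joins, and this settles cographs.
Second, it follows in a few lines from a strong elimination ordering in the sense of Farber~\cite{Far83}, and this settles trees and interval graphs together.

The proof does not construct a minimum dominating set or bound its size, and it needs no labelings, token multisets, or matchings.
It also gives more than the original one: every minimum dominating set turns out to be canonical, and the sequences are shortest possible whenever both given sets are below the threshold.
The decision algorithm and the length bound use no outside result.

For completeness, Section~\ref{sec:hard} proves the hardness results of~\cite{HIMNOST}.
The graphs used there are those of~\cite{HIMNOST}; only the verification is shortened.
Section~\ref{sec:algo} does not depend on it.

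\section{Preliminaries}

\subsubsection{Graph notation and dominating set.}
Graphs are finite, simple, and nonempty.
The input graph $G$ has $n$ vertices and $m$ edges, and linear time means $O(n+m)$.
The set $N[v]$ consists of $v$ and its neighbors.
We write $D+y$ for $D\cup\{y\}$, $D-x$ for $D\setminus\{x\}$, and $D\sd D'$ for the symmetric difference.

A set $D\subseteq V(G)$ \emph{dominates} a vertex $v$ if it meets $N[v]$, and is a \emph{dominating set} if it dominates every vertex.
A vertex $x$ of a dominating set $D$ is \emph{deletable} if $D-x$ is still dominating, and $D$ is \emph{minimal} if it has no deletable vertex.

\subsubsection{Dominating set reconfiguration.}
A \emph{$k$-sequence} of \emph{length} $\ell$ is a sequence $\langle D_0,\ldots,D_\ell\rangle$ of dominating sets with at most $k$ vertices each, such that $|D_{i-1}\sd D_i|=1$ for $1\le i\le\ell$.
If one exists, we write $D_0\reach{k}D_\ell$.
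Such sequences can be reversed and concatenated, and clearly $\ell\ge|D_0\sd D_\ell|$.
An instance $(G,D_s,D_t,k)$ of DSR has dominating sets $D_s$ and $D_t$ with at most $k$ vertices, and it is a $\YES$-instance if $D_s\reach{k}D_t$.
As in~\cite{HIMNOST}, a minimum dominating set $C$ is \emph{canonical} if $D\reach{|D|+1}C$ for every dominating set $D$.

\section{PSPACE-completeness}\label{sec:hard}

{\sc Vertex cover reconfiguration} is defined like DSR, with vertex covers in place of dominating sets; by complementation it is the corresponding problem for independent sets.
It is PSPACE-complete on planar graphs of maximum degree three~\cite{HD05,KMM12} and, for some constant $b$, on graphs of bandwidth at most $b$~\cite{Wro18}.
As in~\cite{HIMNOST}, we start from these two facts and use classical constructions for {\sc dominating set} (see~\cite{Ber84}).

\begin{theorem}[\cite{HIMNOST}]\label{the:hard}
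DSR is PSPACE-complete on planar graphs of maximum degree six, on graphs of bounded bandwidth, on split graphs, and on bipartite graphs.
\end{theorem}

\begin{proof}
A sequence can be guessed one set at a time, so DSR is in NPSPACE, which equals PSPACE.
Let $(H,C_s,C_t,k)$ be an instance of {\sc vertex cover reconfiguration}.
Removing isolated vertices from $H$, $C_s$ and $C_t$ does not affect the answer, so assume that there are none.
Take the vertex set $V(H)\cup E(H)$, join each $e\in E(H)$ to its two ends, and complete the graph $G$ in one of three ways:
\begin{enumerate}
\item[(i)] add the edges of $H$;
\item[(ii)] make $V(H)$ a clique; or
\item[(iii)] add a vertex $z$ adjacent to all of $V(H)$, and a leaf $z'$ attached to $z$.
\end{enumerate}
Put $Z=\{z\}$ in case (iii) and $Z=\emptyset$ otherwise.
We claim that the instance $(G,C_s\cup Z,C_t\cup Z,k+|Z|)$ has the same answer as the given one.

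If $C$ covers $H$, then $C\cup Z$ dominates $G$, so sequences of covers yield sequences of dominating sets.
Conversely, fix one end of every edge of $H$.
For a dominating set $D$ of $G$, obtain $\pi(D)$ by replacing each $e\in D\cap E(H)$ with its fixed end and discarding $z$ and $z'$.
Since $D$ meets $N[e]$ for every $e\in E(H)$, the set $\pi(D)$ covers $H$.
Also $|\pi(D)|\le|D|-|Z|$, because in case (iii) the set $D$ contains $z$ or $z'$.
Finally, $\pi(C\cup Z)=C$ for $C\subseteq V(H)$, and one step changes $\pi(D)$ in at most one vertex.
Applying $\pi$ to a sequence and omitting repetitions proves the claim.

The graph is split in case (ii) and bipartite in case (iii).
Case (i) preserves planarity and doubles the maximum degree.
Given an ordering of $H$ of bandwidth at most $b$, insert each $e$ just after its earlier end, as in~\cite{BDO21}.
At most $b$ new vertices follow each old one, so in case (i) the bandwidth of $G$ is at most $b(b+1)$.
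\qed
\end{proof}

\section{General scheme for linear-time algorithms}\label{sec:algo}

The following theorem contains the results of~\cite{HIMNOST} for the three graph classes.
Instances with $D_s=D_t$ are trivially $\YES$-instances.

\begin{theorem}\label{the:main}
Let $G$ be a cograph, a tree, or an interval graph.
\begin{enumerate}
\item[{\rm (a)}] Any two dominating sets $D,D'$ with fewer than $k$ vertices are joined by a $k$-sequence of length $|D\sd D'|$.
In particular, every minimum dominating set is canonical.
\item[{\rm (b)}] If $D_s\ne D_t$, then $(G,D_s,D_t,k)$ is a $\YES$-instance if and only if neither $D_s$ nor $D_t$ is a minimal dominating set with exactly $k$ vertices.
Hence DSR is solvable in linear time on $G$.
\item[{\rm (c)}] Every $\YES$-instance has a $k$-sequence of length at most $n+2$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:scheme} reduces the theorem to an exchange property, which Sections~\ref{sec:cograph} and~\ref{sec:order} verify for the three classes.

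\subsection{General scheme}\label{sec:scheme}

Let $D$ and $D'$ be dominating sets.
An \emph{exchange from $D$ towards $D'$} is a pair $(x,y)$ such that
\[
x\in D\setminus D',\qquad y\in D',\qquad\mbox{and}\qquad D-x+y\mbox{ is a dominating set.}
\]
We allow $y\in D$, in which case the exchange just deletes $x$.
A graph has the \emph{exchange property} if, of any two distinct dominating sets, at least one has an exchange towards the other.

\begin{lemma}\label{lem:scheme}
Statements {\rm (a)--(c)} hold for every graph with the exchange property.
\end{lemma}

\begin{proof}
(a) We use induction on $|D\sd D'|$, the case $D=D'$ being trivial.
Since sequences are reversible, we may assume that there is an exchange $(x,y)$ from $D$ towards $D'$.
Add $y$ to $D$ unless it is already there, and then delete $x$.
The sets visited are dominating and have at most $k$ vertices, and each step removes one vertex from the symmetric difference with $D'$.
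As $|D-x+y|\le|D|<k$, induction applies to $D-x+y$ and $D'$.
For the last assertion, let $D'$ be minimum and $k=|D|+1$.

(b) A minimal dominating set with $k$ vertices allows neither an addition nor a deletion, so the condition is necessary.
If the condition holds, remove a deletable vertex from each of $D_s$ and $D_t$ that has $k$ vertices, and join the resulting sets by (a).
To test the condition, compute $|N[v]\cap D|$ for all vertices $v$ and both $D\in\{D_s,D_t\}$.
A vertex $x\in D$ is deletable exactly when this number is at least two for all $v\in N[x]$, so the test takes linear time.

(c) The sequence just built has at most $1+n+1$ steps.
\qed
\end{proof}

The proof of (b) uses only that any two dominating sets with fewer than $k$ vertices are joined by some $k$-sequence.
This also holds in every graph with a canonical set $C$, by passing through $C$.
Thus it proves the general statement of~\cite{HIMNOST} as well: DSR is solvable in linear time on all graphs that have a canonical dominating set.

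\subsection{Cographs}\label{sec:cograph}

The \emph{union} of two vertex-disjoint graphs places them side by side, and their \emph{join} has in addition all edges between them.
\emph{Cographs} are the graphs built from single vertices by these two operations.

\begin{lemma}\label{lem:cograph}
If $G_1$ and $G_2$ have the exchange property, then so do their union and their join.
\end{lemma}

\begin{proof}
Let $D\ne D'$ be dominating sets of the union or the join.
In the union, they restrict to distinct dominating sets of some $G_i$, and an exchange there is an exchange in the whole graph.
In the join, if both sets lie in the same $G_i$, we again use an exchange in $G_i$, since a dominating set of $G_i$ dominates the join.

Otherwise, there are $d\in D$ and $d'\in D'$ on opposite sides of the join, and so $\{d,d'\}$ is dominating.
If $D\setminus D'$ contains a vertex $x\ne d$, then $(x,d')$ is an exchange, because $D-x+d'\supseteq\{d,d'\}$.
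The case in which $D'\setminus D$ contains a vertex other than $d'$ is symmetric.
There remains the case $D\setminus D'\subseteq\{d\}$ and $D'\setminus D\subseteq\{d'\}$.
As $D\ne D'$, we may assume that $d\notin D'$, and then $(d,d')$ is an exchange, because $D-d+d'=D'$.
\qed
\end{proof}

A one-vertex graph has only one dominating set, so induction gives the following.

\begin{corollary}\label{cor:cograph}
Cographs have the exchange property.
\end{corollary}

\subsection{Trees and interval graphs}\label{sec:order}

A linear order $<$ on $V(G)$ is a \emph{strong elimination ordering}~\cite{Far83} if, whenever $x<y$ and $u<v$,
\begin{equation}\label{eq:strong}
u,v\in N[x]\ \mbox{ and }\ u\in N[y]\quad\Longrightarrow\quad v\in N[y].
\end{equation}
Such orderings are a classical tool for finding minimum dominating sets~\cite{Far84}.

\begin{lemma}\label{lem:order}
A graph with a strong elimination ordering has the exchange property.
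\end{lemma}

\begin{proof}
Let $x$ be the first vertex of $D\sd D'$, say $x\in D\setminus D'$.
If $D-x$ is dominating, then any $y\in D'$ gives an exchange.
Otherwise, let $u$ be the first vertex not dominated by $D-x$, and take any $y\in D'\cap N[u]$.
Then $y\notin D-x$ and $y\ne x$, so $y\in D'\setminus D$, and hence $x<y$.
Any other vertex $v$ not dominated by $D-x$ satisfies $u<v$ and $u,v\in N[x]$, so $v\in N[y]$ by~(\ref{eq:strong}).
Thus $D-x+y$ is dominating.
\qed
\end{proof}

The two orderings we need are well known, and we check them directly.

\begin{corollary}\label{cor:order}
Trees and interval graphs have the exchange property.
\end{corollary}

\begin{proof}
Let $x<y$ and $u<v$ satisfy the hypothesis of~(\ref{eq:strong}) in the order described below.

Root a tree anywhere and order its vertices by nonincreasing depth.
The vertex $u$ is not the parent of $x$, since the parent comes last in $N[x]$.
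Nor is it a child of $x$, since then $x$ would come last in $N[u]$, which contains $y$.
So $u=x$, and both $v$ and $y$ are the parent of $x$.

In an interval graph, each vertex $w$ has an interval $[l(w),r(w)]$, and two vertices are adjacent exactly when their intervals meet.
Order the vertices by nondecreasing right endpoint.
Then $l(v)\le r(x)\le r(y)$ and $l(y)\le r(u)\le r(v)$, so the intervals of $v$ and $y$ meet.

In both cases $v\in N[y]$, and Lemma~\ref{lem:order} applies.
\qed
\end{proof}

Lemma~\ref{lem:scheme} and Corollaries~\ref{cor:cograph} and~\ref{cor:order} complete the proof of Theorem~\ref{the:main}.

\section{Concluding remarks}

The argument proves Theorem~\ref{the:main} for all graphs with a strong elimination ordering, that is, for strongly chordal graphs, and for all graphs built from them by unions and joins.
Some restriction is needed.
In the six-cycle, the dominating sets of size two are the three disjoint antipodal pairs, so none has an exchange towards another.

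On the three classes of Theorem~\ref{the:main}, the sequence itself can be found in linear time, as a list of additions and deletions.
After the initial deletions in Lemma~\ref{lem:scheme}(b), we apply exchanges to the two current sets $D$ and $D'$ until they agree.
We then output the steps made on the source side, followed by the reversal of those made on the target side.
Since the symmetric difference only shrinks, the exchanges touch each vertex at most once.
They are found as follows.

For trees, the ordering comes from breadth-first search.
For interval graphs, it comes from bucket sorting a representation with endpoints in $\{1,\ldots,n\}$, which is computable in linear time~\cite{BL76}.
We scan the ordering once for the successive vertices $x$, maintaining $|N[v]\cap D|$ and $|N[v]\cap D'|$ for all $v$.
A pass through $N[x]$ either finds $u$ or shows that $x$ can simply be deleted, and a pass through $N[u]$ finds $y$.
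Afterwards $y$ stays in both sets, so the same $u$ is never chosen again.
The total time is therefore $O(n+m)$.

For cographs, a binary tree of unions and joins is computable in linear time~\cite{CPS85}.
Working upwards, record at each node one vertex of $D$ and one of $D'$ below it, where these exist.
Then descend as in Lemma~\ref{lem:cograph}: into both children of a union, and into one child of a join if it contains all vertices of $D\cup D'$ below that join.
At any other join, the records give a pair $d,d'$.
This pair remains usable until the two sets agree below the join, so after listing their differences there, each exchange takes constant time.
These joins have disjoint vertex sets, so the descent takes $O(n)$ time.

\end{document}
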